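\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

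\title{Transparent boundary conditions for hexagonal periodic media\\ without dissipation or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a transparent boundary condition around a defect in a lossless hexagonal periodic medium whose coefficients have no rotational symmetry. We first prove that the exterior Robin problem obeys the limiting absorption principle at every real frequency, however degenerate the dispersion relation may be. Outside a discrete set of frequencies, we then factorize the limiting Robin-to-Dirichlet (RtD) operator into half-space RtD operators and a Robin-to-Robin (RtR) operator. The latter is characterized as the unique radiating solution of an affine equation. Pass bands, band crossings, nonconvex Fermi curves and Dirac points are covered.
\end{abstract}

\section{Introduction and problem setting}

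A wave scattered by a defect in a photonic crystal travels to infinity as soon as its frequency lies in a pass band. To compute it on a bounded domain, one needs a boundary condition that reproduces the response of the surrounding crystal. Two lines of research bear on this question.

The first one builds exact boundary conditions from half-space problems. After the treatment of periodic waveguides in \cite{JLF}, Fliss and Joly \cite{FJ09} dealt with square lattices, and Besse, Coatl\'even, Fliss, Lacroix-Violet and Ramdani \cite{BCFLR} with hexagonal ones. The main results of \cite{BCFLR} are a factorization of the Dirichlet-to-Neumann (DtN) operator and an affine equation for the unknown factor. They are stated for uniformly dissipative media, with coefficients and data invariant under the rotation of angle $2\pi/3$, and the lossless case is left open. The approach has since become the half-space matching method \cite{BFT,BFTj}. Its well-posedness without dissipation was obtained by Bonnet-Ben Dhia, Chandler-Wilde and Fliss \cite{BCF} for a \emph{homogeneous} background, in a class of traces behaving like $r^{-1/2}e^{ikr}$.

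The second line concerns the limiting absorption principle. For periodic waveguides we refer to \cite{Hoang,FJ16}. In the whole space, the principle holds away from a discrete set of thresholds by the work of G\'erard \cite{Ger} and G\'erard and Nier \cite{GN}; see also \cite{Mandel}. Lescarret \cite{Les} gave a radiation condition in the plane for Fermi curves in general position, critical values and Dirac points being excluded. The behaviour of the resolvent at thresholds is studied in \cite{Ger} and, for lattice operators with nondegenerate bands, in \cite{BFS}. In dimension two the resolvent is in general unbounded there.

Let $\be_1=(3/2,\sqrt3/2)$, $\be_2=(0,\sqrt3)$ and $\mathbb L=\Z\be_1+\Z\be_2$. Let $\Omega^i$ be the open regular hexagon centred at the origin whose translates $\cC_m=\Omega^i+m$, $m\in\mathbb L$, tile the plane. We put $\Sigma^i=\partial\Omega^i$ and $\Omega^e=\R^2\setminus\overline{\Omega^i}$. Our model problem is
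\begin{equation}\label{Helm}
L_zu-\rho_du=f\quad\text{in }\R^2,\qquad L_z=-\Delta-\rho_z,\qquad \rho_z=z\sigma+b,
\end{equation}
under the following assumptions.
\begin{itemize}
\item {\bf (A1)} The functions $\sigma,b\in L^\infty(\R^2)$ are real and $\mathbb L$-periodic, and $\operatorname{ess\,inf}\sigma>0$.
\item {\bf (A2)} The defect $\rho_d\in L^\infty$ and the source $f\in L^2$ vanish outside $\Omega^i$, and $\im\rho_d\ge0$.
\end{itemize}
For $z$ in $\C_+=\{\im z>0\}$, problem \eqref{Helm} is well posed in $H^1(\R^2)$. We are interested in real values $z=\lambda$, which we call frequencies. We prove two results.
\begin{itemize}
\item The solution operator of the exterior Robin problem extends continuously to $\overline{\C_+}$, with \emph{no exceptional frequency} (Theorem \ref{thLAP}).
\item For every medium satisfying (A1), and every real $\lambda$ outside a discrete set, the factorization holds and the affine equation has a unique radiating solution (Theorems \ref{thFact} and \ref{thMain}).
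\end{itemize}
To our knowledge, the first result is new at general thresholds, and the second is the first well-posedness theorem for half-space matching in the pass bands of a doubly periodic medium.

We use Robin traces instead of Dirichlet traces, an idea taken from \cite{FKS,BFTj}; see also \cite{AFJ}. This choice also removes a failure of uniqueness in the Dirichlet formulation of \cite{BCFLR}, which is present even with dissipation (Remark \ref{remDir}).

\section{Formal presentation of the method}\label{secFormal}

On the boundary of a domain with outward normal $\nu$, we write $\cB u=\partial_\nu u-iu$. For $z\in\C_+$ and $\varphi\in H^{-1/2}(\Sigma^i)$, let $u=U(z)\varphi\in H^1(\Omega^e)$ solve
\begin{equation}\label{PbExt}
L_zu=0\quad\text{in }\Omega^e,\qquad \cB u=\varphi\quad\text{on }\Sigma^i.
\end{equation}
The RtD operator is $\cN(z)\varphi=U(z)\varphi|_{\Sigma^i}$. When it is invertible, the DtN operator is $\cN(z)^{-1}+i$. With $\nu^i$ the outward normal of $\Omega^i$, problem \eqref{Helm} reduces to
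\begin{equation}\label{PbInt}
L_zu-\rho_du=f\quad\text{in }\Omega^i,\qquad u+\cN(z)(\partial_{\nu^i}u+iu)=0\quad\text{on }\Sigma^i.
\end{equation}

Let $p_1(x),p_2(x)$ be the coordinates of $x$ in the basis $(\be_1,\be_2)$, and let $p_3=-p_1-p_2$. Indices are taken modulo $3$. When one moves from a cell $\cC_m$ to a neighbour, one of the integers $p_j(m)$ increases by $1$, another decreases by $1$, and the third is unchanged.

The half-space $\Omega_j$ is the interior of the union of the closed cells with $p_j(m)\ge1$. Its zigzag boundary is $\Sigma_j$, and its Robin operator is $\cB_j$. Each edge of $\Sigma_j$ borders an \emph{outer} cell, for which $p_j(m)=0$. This cell either is $\Omega^i$ or lies in exactly one $\Omega_l$, $l\ne j$. We call $\Sigma_{jl}$ the union of the open edges of $\Sigma_j$ whose outer cell lies in $\Omega_l$.

\subsubsection*{Step 1: Limiting absorption}
We show that $U(z)$ has a limit $U(\lambda)$ at each real $\lambda$. A linear recurrence between neighbouring cells gives uniform bounds, and the subanalytic structure of the dispersion relation excludes oscillations.

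\subsubsection*{Step 2: Factorization of the RtD operator}
We define a space $X_j$ of radiating Robin data on $\Sigma_j$. To $g\in X_j$ we associate a solution $u_j(g)$ in $\Omega_j$, by superposing solutions of quasiperiodic problems. Setting
\begin{equation}\label{defD}
\cN_jg=u_j(g)|_{\Sigma_j},\qquad D_j\varphi=\cB_jU(\lambda)\varphi,
\end{equation}
we prove that $\cN(\lambda)\varphi=\cN_jD_j\varphi$ on $\Sigma_j\cap\Sigma^i$. These three sets cover $\Sigma^i$.

\subsubsection*{Step 3: Characterization of the RtR operator}
We prove that $(D_1\varphi,D_2\varphi,D_3\varphi)$ is the only solution in $X_1\times X_2\times X_3$ of
\begin{equation}\label{PbD}
\left\{
\begin{array}{ll}
g_j=\varphi&\text{on }\Sigma_j\cap\Sigma^i,\\[3pt]
g_j=\cB_ju_l(g_l)&\text{on }\Sigma_{jl},\quad l\ne j,
\end{array}\right.
\qquad j=1,2,3.
\end{equation}
These are equalities of distributions on each open edge. The traces of $u_l(g_l)$ are taken from the outer cell.

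\begin{remark}
No proof below uses the angles of the hexagon. Replacing $\Omega^i$ by a linear image, one obtains the same results for any plane lattice. Passing to a sublattice then covers defects of any size.
\end{remark}

Section \ref{secPer} gathers the facts we need about Bloch waves. Step 1 is carried out in Section \ref{secLAP}, Step 2 in Sections \ref{secHalf} and \ref{secFact}, and Step 3 in Section \ref{secRtR}.

\section{Periodicity and related results}\label{secPer}

\subsection{Definitions and functional framework}

We denote by $B_R$ the disc of radius $R$ centred at $0$, and by $\chi$ the indicator function of $\Omega^i$. The subscript ``loc'' refers to all bounded parts of a domain, up to its boundary. We fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$, and put $\zeta_R=\zeta(\cdot/R)$.

Let $V=H^1(\Omega^i)$. Its antidual $V'$ is identified with the elements of $H^{-1}(\R^2)$ supported in $\overline{\Omega^i}$. For a function $w$, we write $w[m]=w(\cdot+m)|_{\Omega^i}$. We fix a bounded extension operator $\cE:H^1(\Omega^e)\to H^1(\R^2)$ that only uses values near $\Sigma^i$. Finally, we use the seminorm of Agmon and H\"ormander \cite{AH},
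\[
\|u\|_{*,\cO}^2=\limsup_{R\to\infty}R^{-1}\|u\|^2_{H^1(\cO\cap B_R)}.
\]

We rely on the following known results.
\begin{itemize}
\item \emph{Unique continuation} \cite[\S17.2]{Hor}. A solution of $L_\lambda u=0$ in a connected open set is zero if it vanishes on a nonempty open subset. By extension by zero, the same holds if its Cauchy data vanish on an edge.
\item \emph{O-minimality} \cite{vdDM,vdD}. Call a set or a map \emph{definable} if it is given by a first-order formula over $\R$ involving polynomials, the exponential, and restrictions of analytic functions to compact boxes. A definable subset of $\R$ is a finite union of points and intervals. A definable map of one variable is piecewise $C^1$. A definable surjection has a definable section. Each point in the closure of a definable set is the end of a continuous curve in that set (curve selection).
\item \emph{Integration} \cite{CLR,CM}. Let $\phi(k,z)$ be globally subanalytic, that is, definable without the exponential. If it is integrable in $k$ for each $z$, then $\int\phi(k,z)\,dk$ is a polynomial in globally subanalytic functions of $z$ and their logarithms. In particular, it is definable.
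\item \emph{Lindel\"of's theorem.} If a bounded holomorphic function on an upper half-disc has a limit along some curve ending at the centre, it has the same limit along the vertical radius.
\end{itemize}

\subsection{The quasiperiodic problems}

For $(k,z)\in\C^2\times\C$, the operator $A(k,z)=-(\nabla+ik)^2-\rho_z$ is Fredholm of index zero from $H^1(\R^2/\mathbb L)$ to $H^{-1}(\R^2/\mathbb L)$. When it is invertible and $f\in V'$, let $\Gamma(k,z)f\in V$ be the restriction to $\Omega^i$ of the $k$-quasiperiodic solution of $L_zu=\sum_me^{ik\cdot m}f(\cdot-m)$.

Near any base point, the Schur complement with respect to the kernel at that point gives
\begin{equation}\label{Schur}
A^{-1}=A_0+A_1E^{-1}A_2,\qquad E=A_2AA_1 .
\end{equation}
Here all factors are holomorphic, $E$ is a square matrix that vanishes at the base point, and $A_1$ maps $\ker E$ bijectively onto $\ker A$. In particular, $(\det E)\Gamma$ is holomorphic. If the base point is real, then $E=E^*$ and $A_2=A_1^*$ for real $(k,z)$.

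For real $(k,\lambda)$, let $\cK(k)=e^{ik\cdot x}\ker A(k,\lambda)$ be the space of Bloch waves. The Fermi set $F$ consists of the real $k$, modulo the dual lattice, for which $\cK(k)\neq\{0\}$. For $\tau\in\R^2$, the flux form on $\cK(k)$ is
\[
J_\tau(\psi)=2\im\int_{\Omega^i}\overline\psi\,\tau\cdot\nabla\psi .
\]
Differentiating $E=A_2AA_1$, we find for $y\in\ker E(k,\lambda)$ and $\psi=e^{ik\cdot x}A_1y$ that
\begin{equation}\label{dE}
\big((\tau\cdot\nabla_kE)y,y\big)=J_\tau(\psi),\qquad \big((\partial_zE)y,y\big)=-\int_{\Omega^i}\sigma|\psi|^2 .
\end{equation}

Once a direction $j$ is fixed, we put $p=p_j$ and $q=p_{j+1}$, label the cells by $(p,q)\in\Z^2$, and write $k\cdot x=\theta p(x)+\xi q(x)$. Integrals in $\theta$ and $\xi$ are normalized so that $\T=\R/2\pi\Z$ has measure $1$. Given $(\xi,z)$, a \emph{root} is a value $\theta\in\C/2\pi\Z$ at which $A$ is not invertible. Its multiplicity is its order as a zero of $\det E$. Rouch\'e's theorem holds for these multiplicities \cite{GS}.

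The next lemma is due to Thomas \cite{Thomas} and to Filonov and Kachkovskiy \cite{FK}. Since the theorem in \cite{FK} is stated for real roots only, we repeat their argument.

\begin{lemma}\label{lemFK}
Let $z=\lambda\in\R$. For each real $\xi$, the roots form a discrete set. For all real $\xi$ outside a countable set, all the roots are simple.
\end{lemma}

\begin{proof}
After an isometry and a dilation, $\nabla p=(\alpha,0)$ and $\nabla q=(\beta,1)$ with $\alpha>0$. Put $k_1=\alpha\theta+\beta\xi$. In the Fourier basis, $-(\nabla+ik)^2$ is diagonal, with entries
\[
(k_1-\omega^+_{rs})(k_1-\omega^-_{rs}),\qquad \omega^\pm_{rs}=-\alpha r-\beta s\pm i(\xi+s),\qquad r,s\in2\pi\Z .
\]
If their moduli all exceed $\|\rho_\lambda\|_\infty+1$, then $-(\nabla+ik)^2-t\rho_\lambda$ is invertible for $0\le t\le1$.

Let $\delta<\re\xi<2\pi-\delta$ and $|\im k_1|=Y\in2\pi\N$. The imaginary parts of both factors have modulus at least $\delta$, and one has modulus at least $Y$. Hence $A$ is invertible when $Y$ is large. For $\xi=0$ the same holds with $Y\in\pi+2\pi\N$. The analytic Fredholm theorem gives the first assertion.

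For $\xi$ in the strip above, consider the roots with $|\im k_1|<Y$. The corresponding numbers $e^{ik_1/\alpha}$ are the zeros of a monic polynomial whose coefficients are holomorphic in $\xi$. Take $\xi=\pi/2+i\ell$ with $\ell>0$. The points $\omega^\pm_{rs}$ are then at mutual distance at least $3c$, with $c>0$ independent of $\ell$, and $|\omega^+_{rs}-\omega^-_{rs}|\ge2\ell$. Outside the discs of radius $c$ around these points, all the entries have modulus at least $c\ell$. For large $\ell$, a homotopy in $t$ shows that each disc contains one simple root and that there are no other roots. So the discriminant of the polynomial is not identically zero. Let $Y\to\infty$ and $\delta\to0$ along sequences.
\end{proof}

We call $\xi\in\T$ a \emph{cut-off} if, for $z=\lambda$, some real root is multiple. Given $\xi_0\in\T$, choose $\delta>0$ such that no root for $(\xi_0,\lambda)$ satisfies $0<|\im\theta|\le\delta$. For $(\xi,z)$ near $(\xi_0,\lambda)$, the roots in $|\im\theta|\le\delta$ are the zeros of finitely many Weierstrass polynomials in $\theta$, one for each real root at $(\xi_0,\lambda)$. Let $d(\xi,z)$ be the product of their discriminants. Lemma \ref{lemFK} gives
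\begin{equation}\label{disc}
d(\cdot,\lambda)\not\equiv0 .
\end{equation}
Consequently there are finitely many cut-offs, and the number of real roots is bounded uniformly in $\xi$.

At a simple real root, $\cK(k)$ is spanned by a single wave $\psi_k$, which we normalize by $\int_{\Omega^i}\sigma|\psi_k|^2=1$. These waves are bounded in $V$. The group velocity $\bc(k)\in\R^2$ is defined by $J_\tau(\psi_k)=\tau\cdot\bc(k)$. By \eqref{dE}, $p(\bc(k))\ne0$.

After removing finitely many points from $F$, we are therefore left with a finite union $F^\circ$ of open analytic arcs. On these arcs $\psi_k$ can be chosen smooth, $\bc(k)$ is normal to $F^\circ$, and none of the three numbers $p_j(\bc(k))$ vanishes. Since $p(\bc)\,d\theta+q(\bc)\,d\xi=0$ along $F^\circ$, the measure
\[
d\mu=\frac{|d\xi|}{|p(\bc(k))|}
\]
does not depend on $j$. We denote by $F_j^\pm(\xi)$ the set of simple real roots $k=(\theta,\xi)$ with $\pm p_j(\bc(k))>0$.

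For $z\in\C_+$ and $f\in V'$, the Floquet--Bloch inversion formula reads
\begin{equation}\label{FB}
L_z^{-1}f=\int_\T\wh G_z(\xi)f\,d\xi,\qquad
(\wh G_z(\xi)f)[p,q]=e^{iq\xi}\int_\T e^{ip\theta}\,\Gamma(k,z)f\,d\theta .
\end{equation}
For $(\xi,z)$ near $(\xi_0,\lambda)$ and $\pm p\ge0$, moving the contour gives
\begin{equation}\label{Res}
(\wh G_z(\xi)f)[p,0]=\int_{\T\pm i\delta}e^{ip\theta}\,\Gamma f\,d\theta\ \pm\ i\sum_{0<\pm\im\theta<\delta}\operatorname{Res}_\theta\big(e^{ip\theta}\,\Gamma f\big).
\end{equation}
This yields the usual limiting absorption principle for waveguides (compare \cite{Hoang,FJ16}).

\begin{lemma}\label{lemGuide}
As $z\to\lambda$ in $\C_+$, the operators $\wh G_z(\xi):V'\to H^1(B_R)$ converge in norm for each $R$, locally uniformly in $\xi$ away from the cut-offs. In the cells with $\pm p\ge0$, the limit has the form
\begin{equation}\label{Gsplit}
\wh G_\lambda(\xi)f=\sum_{k\in F_j^\pm(\xi)}\frac{i\langle f,\psi_k\rangle}{|p(\bc(k))|}\,\psi_k+\wh w^\pm_{\rm ev}(\xi),
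\end{equation}
where $\wh w^\pm_{\rm ev}(\xi)$ decays exponentially in $|p|$.
\end{lemma}

\begin{proof}
By \eqref{dE}, a simple real root moves with $\partial_z\theta=1/p(\bc(k))$. It thus enters the upper half-plane exactly when $p(\bc(k))>0$. By \eqref{Schur} and \eqref{dE}, the residue of $\Gamma f$ at this root is $\langle f,\psi_k\rangle\psi_k/p(\bc(k))$. It remains to pass to the limit in \eqref{Res}.
\end{proof}

\subsection{Regular frequencies}

\begin{definition}\label{defReg}
A frequency $\lambda\in\R$ is \emph{regular} if each $k\in F$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $J_\tau$ is positive definite on $\cK(k)$ for some $\tau\in\R^2$;
\item[(b)] $J_\tau$ is nondegenerate on $\cK(k)$ for every $\tau\in\R^2\setminus\{0\}$.
\end{itemize}
\end{definition}

Frequencies in a gap are regular. Condition (a) allows band crossings and puts no restriction on the curvature of $F$. Condition (b) holds at the Dirac points of \cite{FW}, where the eigenvalues of $J_\tau$ are $\pm v|\tau|$ with $v>0$. The first part of the next lemma follows the idea of \cite{GN}.

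\begin{lemma}\label{lemReg}
The frequencies that are not regular have no accumulation point in $\R$. If $\lambda$ is regular, then $\mu(F^\circ)<\infty$, and the superposition $\cH a=\int_{F^\circ}a(k)\psi_k\,d\mu$ satisfies
\begin{equation}\label{Herg}
\|\cH a\|_{*,\R^2}\le C\|a\|_{L^2(\mu)} .
\end{equation}
\end{lemma}

\begin{proof}
By compactness, it suffices to work in a small real box on which \eqref{Schur} holds. Let $Z$ be the set of $(k,\lambda)$ in this box for which $\ker E\ne\{0\}$ and (a) fails. By \eqref{dE}, $Z$ is definable. Suppose that its projection on the $\lambda$-axis is infinite. Then, over some interval, $Z$ contains a $C^1$ curve $(k(\lambda),\lambda)$ along which $E$ has constant rank. Each vector of $\ker E$ extends to a $C^1$ section $y(\lambda)$ of $\ker E$. Differentiate $Ey=0$ and take the scalar product with $y$. This gives $J_{k'(\lambda)}(\psi)=\int_{\Omega^i}\sigma|\psi|^2$ for all $\psi\in\cK(k(\lambda))$. So (a) holds, a contradiction.

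Let $\lambda$ be regular. We claim that $\inf_{F^\circ}|\bc|>0$. Otherwise there are $k_n\in F^\circ$ with $k_n\to k_0$ and $\bc(k_n)\to0$. A weak cluster point $\psi$ of $\psi_{k_n}$ in $V$ is a nonzero element of $\cK(k_0)$ with $J_\tau(\psi)=0$ for all $\tau$. Thus (a) fails at $k_0$. Under (b), formula \eqref{dE} shows that $k_0$ is isolated in $F$, which is not the case either.

Hence $F^\circ$ splits into two sets $F_1,F_2$ with $|p_j(\bc)|\ge c>0$ on $F_j$. The number of real roots being bounded, $\mu(F_j)$ is finite. If $a$ is supported in $F_j$, Parseval's identity in $\xi$ gives $\sum_q\|(\cH a)[p,q]\|_V^2\le C\|a\|^2_{L^2(\mu)}$ for each $p$. Summing over $|p|\le CR$ proves \eqref{Herg}.
\end{proof}

\section{Limiting absorption for the exterior problem}\label{secLAP}

In this section $\lambda$ is an arbitrary real number. Along with \eqref{PbExt}, we consider the crystal with one absorbing cell. For $z\in\C_+$ and $h\in V'$, let $w=T(z)h\in H^1(\R^2)$ solve
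\begin{equation}\label{PbT}
L_zw-i\chi w=h .
\end{equation}
Both problems are well posed by the Lax--Milgram lemma.

\subsection{Uniform estimates}

\begin{lemma}\label{lemDoub}
There are a radius $R_0$, with $\overline{\Omega^i}\subset B_{R_0}$, and a neighbourhood of $\lambda$ with the following property. If $z\in\C_+$ lies in this neighbourhood and $u\in H^1(\Omega^e)$ solves $L_zu=0$, then for every $R$
\[
\|u\|_{H^1(\Omega^e\cap B_R)}\le C_R\|u\|_{H^1(\Omega^e\cap B_{R_0})},
\]
where $C_R$ is independent of $z$ and $u$.
\end{lemma}

\begin{proof}
Put $w=\cE u$ and $f=L_zw\in V'$. The norms $\|w\|_V$ and $\|f\|_{V'}$ are controlled by the $H^1$ norm of $u$ near $\Sigma^i$.

Fix a direction $j$ and a cut-off $\xi_0$. Up to sign, the discriminant of a monic polynomial is the product of the values of its derivative at its zeros. So, near $(\xi_0,\lambda)$, each residue in \eqref{Res} is bounded by $C\|f\|_{V'}/|d(\xi,z)|$. By \eqref{disc} and Weierstrass preparation, $d$ is a nonvanishing function times a monic polynomial in $e^{i\xi}$, whose zeros tend to $e^{i\xi_0}$ as $z\to\lambda$.

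Let $Q_z(t)=\sum_{l=0}^NQ_{z,l}t^l$ be the product of these polynomials over all cut-offs. Using Lemma \ref{lemGuide} away from the cut-offs, we obtain
\[
\big\|Q_z(e^{i\xi})\,(\wh G_z(\xi)f)[p,0]\big\|_V\le C_p\|f\|_{V'}\qquad\text{for a.e. }\xi\in\T,
\]
for $z$ in a neighbourhood of $\lambda$ that does not depend on $p$. By \eqref{FB},
\[
\Big\|\sum_{l=0}^NQ_{z,l}\,w[p,q+l]\Big\|_V\le C_p\|f\|_{V'}\qquad\text{for all }q\in\Z .
\]
The coefficients are bounded, $Q_{z,N}=1$, and $|Q_{z,0}|\to1$ as $z\to\lambda$. We may therefore solve this recurrence both forwards and backwards. It follows that $w[p,q]$ is controlled, uniformly in $z$, by $f$ and by $w[p,0],\dots,w[p,N-1]$.

With $j=1$, every cell is thus controlled by finitely many cells lying in a fixed finite family of rows $p_2=\text{const}$. With $j=2$, every cell of such a row is controlled by a fixed finite set of cells of that row. Take $B_{R_0}$ containing all these cells.
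\end{proof}

\begin{lemma}\label{lemBound}
\emph{(i)} Let $z_n\to\lambda$ in $\C_+$, and let $u_n$ be bounded in $H^1_{\rm loc}$. Suppose that $u_n$ solves \eqref{PbExt} (resp.\ \eqref{PbT}) for $z=z_n$, with data tending to zero, and possibly with an additional source tending to zero in $L^2_{\rm loc}$. If $u_n\to0$ in $L^2(\Sigma^i)$ (resp.\ in $L^2(\Omega^i)$), then $u_n\to0$ in $H^1_{\rm loc}$.

\emph{(ii)} For each $R$, the operators $U(z):H^{-1/2}(\Sigma^i)\to H^1(\Omega^e\cap B_R)$ and $T(z):V'\to H^1(B_R)$ are uniformly bounded for $z\in\C_+$ near $\lambda$.
\end{lemma}

\begin{proof}
(i) A weak cluster point solves $L_\lambda u=0$ and has zero Cauchy data on $\Sigma^i$ (resp.\ vanishes in $\Omega^i$). It is zero by unique continuation, so $u_n\to0$ in $L^2_{\rm loc}$. Testing the equation with $\zeta_R^2u_n$ gives the convergence of the gradients.

(ii) By Lemma \ref{lemDoub}, it suffices to treat $R=R_0$. If the bound fails, there are $z_n\to\lambda$ and solutions $u_n$, of $H^1$ norm one on $B_{R_0}$, whose data tend to zero. They are bounded in $H^1_{\rm loc}$ by Lemma \ref{lemDoub}. The imaginary part of the energy identity bounds $\|u_n\|^2_{L^2(\Sigma^i)}$ (resp.\ $\|u_n\|^2_{L^2(\Omega^i)}$) by the pairing of $u_n$ with the data, which tends to zero. This contradicts (i).
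\end{proof}

\subsection{Passage to the limit}

\begin{theorem}\label{thLAP}
For each $R$, the maps
\[
z\mapsto U(z)\in\mathcal L\big(H^{-1/2}(\Sigma^i),H^1(\Omega^e\cap B_R)\big),\qquad z\mapsto T(z)\in\mathcal L\big(V',H^1(B_R)\big)
\]
extend to norm-continuous maps on the closed half-plane $\overline{\C_+}$. Hence so does $\cN(z)$.
\end{theorem}

\begin{proof}
It suffices to show that the limits as $z\to\lambda$ in $\C_+$ exist for each real $\lambda$. Let $z$ range over a small upper half-disc centred at $\lambda$.

\emph{Step 1: convergence of $T(z)$ as an operator on $L^2(\Omega^i)$.} Let $\Pi_N$ be orthogonal projections of finite rank in $L^2(\Omega^i)$ that tend strongly to the identity. Denote by $M$, $M_N$ and $M_\infty$ the compressions to $L^2(\Omega^i)$ of $L_z^{-1}$, $(L_z-i\chi\Pi_N\chi)^{-1}$ and $T(z)$.

Problem \eqref{PbT} is complex symmetric, so $M_\infty^*f=\overline{M_\infty\bar f}$. By Lemma \ref{lemBound}, both $M_\infty$ and $M_\infty^*$ are uniformly bounded from $L^2(\Omega^i)$ to $V$. The embedding of $V$ in $L^2(\Omega^i)$ is compact. Hence $(I-\Pi_N)M_\infty$ and $M_\infty(I-\Pi_N)$ tend to zero in norm as $N\to\infty$, uniformly in $z$. For large $N$, the resolvent identity gives
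\[
M_N=M_\infty\big(I+i(I-\Pi_N)M_\infty\big)^{-1}.
\]
Thus $\Pi_NM_N\Pi_N\to M_\infty$ in norm, uniformly in $z$. It is enough to prove that, for each large $N$, the bounded holomorphic matrix $\Pi_NM_N\Pi_N$ has a limit at $\lambda$.

Since $\im M\ge0$, the resolvent identity also gives
\[
\Pi_NM_N\Pi_N=(I-i\Pi_NM\Pi_N)^{-1}\Pi_NM\Pi_N .
\]
Each entry $\phi(z)$ of this matrix is therefore a rational function of finitely many integrals
\[
(M(z)f,f')=\int_\T\int_\T\big(\Gamma(k,z)f,f'\big)\,d\theta\,d\xi .
\]
Cover the closure of the range of $(k,z)$ by finitely many compact boxes on which \eqref{Schur} holds. On each box the integrand is a quotient of analytic functions, so its real and imaginary parts are globally subanalytic. It follows that $\phi$ is definable.

By curve selection applied to the graph of $\phi$, each cluster value of $\phi$ at $\lambda$ is its limit along a curve ending at $\lambda$. By Lindel\"of's theorem these cluster values all coincide. Since $\phi$ is bounded, it has a limit.

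\emph{Step 2: convergence of $T(z)$.} Let $z_n,z_n'\to\lambda$, and let $h_n$ be bounded in $V'$. The function $(T(z_n)-T(z_n'))h_n$ is bounded in $H^1_{\rm loc}$. It solves \eqref{PbT} for $z=z_n$ with the source $(z_n-z_n')\sigma T(z_n')h_n$, which tends to zero in $L^2_{\rm loc}$.

If $h_n$ is bounded in $L^2(\Omega^i)$, Step 1 allows us to apply Lemma \ref{lemBound}(i). So $T(z):L^2(\Omega^i)\to V$ converges in norm. By transposition, $T(z):V'\to L^2(\Omega^i)$ converges in norm. Lemma \ref{lemBound}(i) now applies to every bounded sequence $h_n\in V'$, which proves the claim for $T$.

\emph{Step 3: convergence of $U(z)$.} Let $\varphi_n$ be bounded. By Lemma \ref{lemBound}(ii), $\cE U(z_n)\varphi_n=T(z_n)h_n$ with $h_n$ bounded in $V'$. Put $w_n=T(z_n')h_n|_{\Omega^e}$. By Step 2, $w_n-U(z_n)\varphi_n\to0$ in $H^1_{\rm loc}$, and by the equations its Laplacian tends to zero in $L^2_{\rm loc}$. Hence $\cB w_n-\varphi_n\to0$ in $H^{-1/2}(\Sigma^i)$. Since $w_n=U(z_n')\cB w_n$, Lemma \ref{lemBound}(ii) gives $(U(z_n)-U(z_n'))\varphi_n\to0$ in $H^1_{\rm loc}$.
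\end{proof}

\begin{corollary}\label{corInt}
Let $\lambda\in\R$. Assume that \eqref{PbInt}, with $z=\lambda$ and $f=0$, has only the zero solution. Then the solution of \eqref{Helm} converges in $H^1_{\rm loc}(\R^2)$ as $z\to\lambda$ in $\C_+$, and the limit restricts to the unique solution of \eqref{PbInt}. If $\im\rho_d>0$ on a nonempty open set, the assumption holds for every $\lambda$.
\end{corollary}

\begin{proof}
Problem \eqref{Helm} reads $u=T(z)(f+(\rho_d-i)\chi u)$. On $L^2(\Omega^i)$, the operator $I-M_\infty(z)(\rho_d-i)$ is a compact perturbation of the identity, and it is continuous on $\overline{\C_+}$. By continuity, every $w=T(\lambda)h$ satisfies $w|_{\Omega^e}=U(\lambda)\cB w$. If $h\in L^2(\Omega^i)$, then $w\in H^2_{\rm loc}$, so $w$ satisfies the boundary condition in \eqref{PbInt}. An element of the kernel at $z=\lambda$ thus solves the homogeneous problem \eqref{PbInt}. The operator is therefore invertible at $\lambda$, and the first claim follows.

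For the second, a solution $u$ of the homogeneous problem has the same Cauchy data as $u^e=U(\lambda)\varphi$, where $\varphi=-\partial_{\nu^i}u-iu$. The inequality $\im\langle\partial_\nu u^e,u^e\rangle_{\Sigma^i}\le0$ holds for $z\in\C_+$, hence also in the limit. Green's formula in $\Omega^i$ gives $\int\im\rho_d\,|u|^2\le0$, and unique continuation gives $u=0$.
\end{proof}

\section{Characterization of the half-space operators}\label{secHalf}

From now on $\lambda$ is regular. In this section the direction $j$ is fixed. A function $v$ is $\xi$-quasiperiodic if $v[p,q]=e^{iq\xi}v[p,0]$. We identify it with the sequence $(v[p,0])_p$.

\subsection{The half-space problem for quasiperiodic boundary data}

Let $\xi$ not be a cut-off. A $\xi$-quasiperiodic solution of $L_\lambda\wh v=0$ in $\Omega_j$ is called \emph{outgoing} if
\begin{equation}\label{Out}
\wh v=\sum_{k\in F_j^+(\xi)}\frac{a(k)}{p(\bc(k))}\,\psi_k+\wh v_{\rm ev},\qquad a(k)\in\C,\quad\wh v_{\rm ev}\in\ell^2(V).
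\end{equation}

\begin{proposition}\label{propHalf}
For each $\xi$-quasiperiodic $\wh g\in H^{-1/2}_{\rm loc}(\Sigma_j)$, there is a unique outgoing solution with $\cB_j\wh v=\wh g$. With the pairing taken over one period of $\Sigma_j$, it satisfies
\begin{equation}\label{Flux1}
-2\im\langle\partial_\nu\wh v,\wh v\rangle=\sum_{k\in F_j^+(\xi)}\frac{|a(k)|^2}{p(\bc(k))}.
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side of \eqref{Flux1} is a Hermitian form on quasiperiodic solutions. By Green's formula, it is unchanged when $\Sigma_j$ is translated by a lattice vector into $\Omega_j$. So Bloch waves with different $\theta$ are orthogonal for this form, and $\wh v_{\rm ev}$ does not contribute. The field $2\im(\overline{\psi_k}\nabla\psi_k)$ is periodic and divergence free. Integrating it against $\nabla p$ over a cell shows that the form takes the value $p(\bc(k))$ at $\psi_k$. This proves \eqref{Flux1}.

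If $\wh g=0$, the left-hand side of \eqref{Flux1} equals $-2\int|\wh v|^2$. So the Cauchy data of $\wh v$ vanish, and $\wh v=0$.

For existence, let $v_\eps\in\ell^2(V)$ solve the problem for $z=\lambda+i\eps$. Extend it through the column $p=0$ to a quasiperiodic $H^1_{\rm loc}$ function that vanishes for $p<0$. The extension solves the equation outside the closure of that column. It therefore equals $\wh G_z(\xi)f_\eps$, with $\|f_\eps\|_{V'}\le C\|v_\eps[1,0]\|_V$. By Lemma \ref{lemGuide}, the norm of $v_\eps$ in any cell is controlled by $\|v_\eps[1,0]\|_V$. The proof of Lemma \ref{lemBound}, with one period of $\Sigma_j$ in place of $\Sigma^i$, then shows that this quantity stays bounded as $\eps\to0$. If $f$ is a weak cluster point of $f_\eps$, then $\wh G_\lambda(\xi)f$ has Robin trace $\wh g$, and it is outgoing by \eqref{Gsplit}.
\end{proof}

\begin{remark}\label{remRic}
As in \cite{JLF,FKS}, the solution can be described by cell problems. The quasiperiodic problem on one column, with Robin data on its left and right sides, is well posed by the Fredholm alternative and unique continuation. For $s,t\in\{\ell,r\}$, let $\mathcal T^{st}$ map the datum on side $s$ to the trace $(-\partial_\nu-i)u$ on side $t$. Put $\mathcal R\wh g=(-\partial_\nu-i)\wh v|_{\Sigma_j}$, and let $\mathcal P\wh g$ be the Robin trace of $\wh v$ on the boundary of $\{p\ge2\}$, translated back to $\Sigma_j$. Then
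\[
\mathcal R=\mathcal T^{\ell\ell}+\mathcal T^{r\ell}\mathcal R\mathcal P,\qquad
\mathcal P=\mathcal T^{\ell r}+\mathcal T^{rr}\mathcal R\mathcal P .
\]
Any solution of this Riccati system generates half-space solutions column by column. By Proposition \ref{propHalf}, exactly one generates outgoing solutions.
\end{remark}

\subsection{From quasiperiodic data to radiating data}

\begin{definition}\label{defX}
Let $\wh g(\xi)$ be a family of $\xi$-quasiperiodic data whose outgoing solutions $\wh v(\xi)$, decomposed as in \eqref{Out}, satisfy
\begin{equation}\label{Rad}
a\in L^2(\mu),\qquad \wh v_{\rm ev}\in L^1\big(\T;\ell^2(V)\big).
\end{equation}
Here $a$ is extended by zero where $p_j(\bc)<0$. We set
\[
g=\int_\T\wh g(\xi)\,d\xi,\qquad u_j(g)=\int_\T\wh v(\xi)\,d\xi .
\]
The space of all such $g$ is denoted by $X_j$.
\end{definition}

By \eqref{Flux1}, the first condition says that the radiated power is finite. No asymptotic expansion of $g$ is prescribed.

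Since $\mu$ is finite, $\wh v$ is integrable with values in $H^1_{\rm loc}(\Omega_j)$, and $\wh g$ with values in $H^{-1/2}_{\rm loc}(\Sigma_j)$. The translates of $g$ are the Fourier coefficients of $\wh g$. So $g$ determines $\wh g$, which is its Floquet--Bloch transform, and $u_j(g)$ is well defined. It solves $L_\lambda u=0$ in $\Omega_j$ and $\cB_ju=g$. Moreover,
\begin{equation}\label{Far}
u_j(g)=\cH a+v_{\rm ev},\qquad \|v_{\rm ev}\|_{*,\Omega_j}=0 .
\end{equation}
Indeed, $v_{\rm ev}[\cdot,q]=\int e^{iq\xi}\,\wh v_{\rm ev}(\xi)\,d\xi$ tends to zero in $\ell^2(V)$ as $|q|\to\infty$, by the Riemann--Lebesgue lemma.

The next estimate shows that \eqref{Rad} accommodates the singularities that occur at the cut-offs.

\begin{proposition}\label{propInt}
The evanescent terms in \eqref{Gsplit} satisfy
\[
\int_\T\|\wh w^\pm_{\rm ev}(\xi)\|_{\ell^2(V)}\,d\xi\le C\|f\|_{V'} .
\]
\end{proposition}

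\begin{proof}
We treat the sign $+$, with $\|f\|_{V'}\le1$. Fix $\xi_0$, and let $\eta=\xi-\xi_0$ be small, real and nonzero. The integral in \eqref{Res} is $O(e^{-\delta p})$. It remains to estimate, for $z=\lambda$, the residues at the nonreal roots near a point $k_0=(\theta_0,\xi_0)\in F$.

\emph{Case (a).} Write $k=k_0+s\tau+t\tau^\perp$, where $J_\tau$ is positive definite. The matrix $E$ is Hermitian for real $(s,t)$, and $\partial_sE(0,0)>0$. For small real $t$ and small complex $s$, Taylor's formula gives $|\im(Ey,y)|\ge c|\im s||y|^2$. Hence
\begin{equation}\label{Hyp}
\|\Gamma\|\le C/|\im s| .
\end{equation}
In particular, the Weierstrass polynomial of $\det E$ in $s$ has only real zeros when $t$ is real. A Puiseux series all of whose branches are real for both signs of $t$ has integer exponents. So these zeros are analytic functions $s_l(t)$. They are distinct as functions, since a repeated factor would give a multiple root for every $\xi$ near $\xi_0$, against Lemma \ref{lemFK}.

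The residue $\Gamma_l(t)$ of $\Gamma$ at $s=s_l(t)$ is meromorphic in $t$. By \eqref{Hyp} it is bounded for real $t\ne0$, so it is holomorphic. The difference
\[
\Gamma-\sum_l\frac{\Gamma_l(t)}{s-s_l(t)}
\]
is holomorphic in a punctured neighbourhood of $k_0$ in $\C^2$, hence also at $k_0$ by Hartogs' theorem. We may therefore treat the fractions one at a time.

As a function of $(\theta,\xi)$, the denominator $\phi=s-s_l(t)$ is real analytic with nonzero gradient. If $\partial_\theta\phi(k_0)\ne0$, its only zero near $\theta_0$ is real. Otherwise $\phi$ is a nonvanishing function times $\eta\pm y(\theta)^r$, where $y$ is a real analytic coordinate vanishing at $\theta_0$. The integer $r\ge2$ is finite by Lemma \ref{lemFK}. At a nonreal zero we then have
\[
|\im\theta|\ge c|\eta|^{1/r},\qquad|\partial_\theta\phi|\ge c|\eta|^{1-1/r}.
\]
The corresponding term of \eqref{Res} is at most $C|\eta|^{-1+1/r}\exp(-c|\eta|^{1/r}p)$. Its $\ell^2$ norm is $O(|\eta|^{-1+1/(2r)})$, which is integrable.

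\emph{Case (b).} Let $E_1$ be the linear part of $E$ at $k_0$ in the variables $(\theta,\xi)$. It is invertible at every nonzero real vector. With $\theta=\theta_0+|\eta|y$, we have
\[
E=|\eta|\big(E_1(y,\pm1)+O(\eta)\big)
\]
locally uniformly in $y$. The polynomial $\det E_1(\cdot,\pm1)$ has no real zero, and its degree $\dim\cK(k_0)$ is the multiplicity of $\theta_0$. By Rouch\'e's theorem, its zeros account for all the roots near $\theta_0$.

The sum of the relevant residues is thus an integral over $\theta_0+|\eta|\gamma$, where $\gamma$ is a fixed contour in $\C_+$. On this contour $\|\Gamma\|\le C/|\eta|$. So the sum is $O(e^{-c|\eta|p})$, and its $\ell^2$ norm is $O(|\eta|^{-1/2})$, which is integrable.
\end{proof}

\section{Factorization of the RtD operator}\label{secFact}

Lemma \ref{lemGuide} lets the absorption vanish for fixed $\xi$. We must show that this is compatible with the limit of Theorem \ref{thLAP}, that is, that nothing concentrates at the cut-offs.

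\begin{theorem}\label{thFact}
Let $\lambda$ be regular and $\varphi\in H^{-1/2}(\Sigma^i)$. For $j=1,2,3$, the trace $D_j\varphi$ defined in \eqref{defD} belongs to $X_j$, and $U(\lambda)\varphi=u_j(D_j\varphi)$ in $\Omega_j$. In particular,
\[
\cN(\lambda)\varphi=\cN_jD_j\varphi\qquad\text{on }\Sigma_j\cap\Sigma^i .
\]
\end{theorem}

\begin{proof}
Fix $j$, and put $Gf=\int_\T\wh G_\lambda(\xi)f\,d\xi$. By Lemma \ref{lemReg} and Proposition \ref{propInt}, $G$ is bounded from $V'$ to $H^1_{\rm loc}(\R^2)$, and $L_\lambda Gf=f$. In $\Omega_j$ we have $Gf=u_j(g)$ with $g=\cB_jGf\in X_j$.

Passing to the limit in $\cE U(z)\varphi=T(z)(L_z-i\chi)\cE U(z)\varphi$ shows that $U(\lambda)\varphi=T(\lambda)h|_{\Omega^e}$ for some $h\in V'$. It is therefore enough to prove that $T(\lambda)h$ lies in the range of $G$.

\emph{Step 1: a candidate.} The compression $K$ of $G$ to $L^2(\Omega^i)$ satisfies $\im K\ge0$, because this holds for $\Gamma(k,z)$ when $k$ is real and $z\in\C_+$. So $I-iK$ is invertible. Put
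\[
f=h+i(I-iK)^{-1}\chi Gh,\qquad w=Gf .
\]
Then $f=h+i\chi w$, that is, $(L_\lambda-i\chi)w=h$.

\emph{Step 2: an approximate solution with absorption.} Let $\kappa\in C^\infty(\T)$ vanish near the cut-offs, with $0\le\kappa\le1$. Put
\[
w_z^\kappa=\int_\T\kappa(\xi)\,\wh G_z(\xi)f\,d\xi,\qquad y=w-w_\lambda^\kappa .
\]
Then $L_zw^\kappa_z=f^\kappa$, where $f^\kappa$ is the sum of the translates of $f$ along the column $p=0$, weighted by the Fourier coefficients of $\kappa$. These coefficients decay faster than any power. Applying \eqref{Herg} and the argument for \eqref{Far} on both sides of $\Sigma_j$, we get
\begin{equation}\label{small}
\|y\|_{*,\R^2}\le C\|f\|_{V'}\|1-\kappa\|_{L^2(\mu)} .
\end{equation}

For $z=\lambda+i\eps$, define $w_\eps=w_z^\kappa+\zeta_{1/\eps}\,y\in H^1(\R^2)$. By Lemma \ref{lemGuide}, $w_\eps\to w$ in $H^1_{\rm loc}$. A direct computation gives
\begin{equation}\label{err}
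(L_z-i\chi)(w_\eps-T(z)h)=i\chi(w-w_\eps)+(1-\zeta_{1/\eps})f^\kappa+r_\eps,
\end{equation}
where $r_\eps=-2\nabla\zeta_{1/\eps}\cdot\nabla y-(\Delta\zeta_{1/\eps})y-i\eps\sigma\zeta_{1/\eps}\,y$. In particular,
\[
\limsup_{\eps\to0}\eps^{-1}\|r_\eps\|^2_{L^2}\le C\|y\|_{*,\R^2}^2 .
\]

\emph{Step 3: identification.} We estimate in $L^2(\Omega^i)$ the solutions produced by the three sources in \eqref{err}. The first tends to zero by Lemma \ref{lemBound}(ii). The second source is $O(\eps^N)$ in $H^{-1}(\R^2)$ for all $N$, while $(L_z-i\chi)^{-1}:H^{-1}\to H^1$ has norm $O(1/\eps)$. So its contribution also tends to zero. Finally, if $(L_z-i\chi)v=r_\eps$, then
\[
\|v\|^2_{L^2(\Omega^i)}+\eps\int_{\R^2}\sigma|v|^2\le\|r_\eps\|_{L^2}\|v\|_{L^2},
\]
whence $\|v\|^2_{L^2(\Omega^i)}\le C\eps^{-1}\|r_\eps\|_{L^2}^2$. Letting $\eps\to0$ and using Theorem \ref{thLAP}, we obtain
\[
\|w-T(\lambda)h\|_{L^2(\Omega^i)}\le C\|y\|_{*,\R^2},
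\]
with $C$ independent of $\kappa$. Now let $\kappa\to1$ pointwise away from the cut-offs. By \eqref{small}, $w=T(\lambda)h$ in $\Omega^i$. The difference then solves $L_\lambda u=0$ in $\R^2$, so it vanishes everywhere.
\end{proof}

\section{Characterization of the RtR operator}\label{secRtR}

As in \cite{BCFLR,BCF}, uniqueness is obtained by comparing two half-space solutions on their common domain. Here the comparison rests on the sign of the energy flux at infinity.

\subsection{The energy flux through a sector}

For a domain $\cO$ made of cells, put
\[
\Phi_R^\cO(u)=-\im\int_\cO\overline u\,\nabla u\cdot\nabla\zeta_R .
\]
If $u\in H^1_{\rm loc}(\cO)$ solves $L_\lambda u=0$, Green's formula gives
\begin{equation}\label{Green}
\Phi_R^\cO(u)=-\im\langle\partial_\nu u,\zeta_Ru\rangle_{\partial\cO}.
\end{equation}
We consider the sectors $W_j=\Omega_j\cap\Omega_{j+1}$ and $S_j=\Omega_j\setminus\overline{\Omega_{j+1}}$. Their asymptotic cones are
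\[
W_j^\infty=\{p_j>0,\ p_{j+1}>0\},\qquad S_j^\infty=\{p_j>0,\ p_{j+1}<0\}.
\]

\begin{lemma}\label{lemFlux}
Let $S$ be $W_j$ or $S_j$. Suppose that $\|u-\cH a\|_{*,S}=0$, where $a\in L^2(\mu)$ vanishes whenever $-\bc(k)\in S^\infty$. Then $\liminf_{R\to\infty}\Phi_R^S(u)\ge0$.
\end{lemma}

\begin{proof}
Since $|\nabla\zeta_R|\le C/R$, we have
\[
\limsup_{R\to\infty}|\Phi_R^S(u)-\Phi_R^S(v)|\le C\|u-v\|_{*,S}\big(\|u\|_{*,S}+\|v\|_{*,S}\big).
\]
The signs of the $p_l(\bc)$ are constant on each arc of $F^\circ$. By \eqref{Herg} and density, we may thus assume that $u=\cH a$ with $a\in C_c^\infty(F^\circ)$. Write $a=a'+a''$, where $a'$ is the restriction of $a$ to the arcs on which $\bc\in S^\infty$.

In the integral $(\cH a)[m]=\int e^{ik\cdot m}a(k)\,\psi_k[0]\,d\mu$, the phase is stationary only where $\bc(k)$ is parallel to $m$. By integration by parts, $(\cH a)[m]$ decays in $V$ faster than any power of $|m|$ outside any conic neighbourhood of $\pm\bc(\operatorname{supp}a)$. The same applies to $a'$ and $a''$.

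The compact set $\bc(\operatorname{supp}a)$ avoids the three lines $p_l=0$. By the hypothesis on $a$, it follows that $\cH a''$ decays rapidly in $S$. Likewise, $\cH a'$ decays rapidly in $\Omega_j\setminus S$ and within any fixed distance of $\Sigma_j$. Therefore
\[
\Phi_R^S(\cH a)=\Phi_R^{\Omega_j}(\cH a')+o(1)\longrightarrow-\im\int_{\Sigma_j}\overline{\cH a'}\,\partial_\nu\cH a'=\frac12\int|a'|^2\,d\mu\ge0 .
\]
Here we used \eqref{Green}, then Parseval's identity in $\xi$ together with \eqref{Flux1}.
\end{proof}

\subsection{The affine equation}

We can now prove the main result.

\begin{theorem}\label{thMain}
Assume \emph{(A1)}, and let $\lambda\in\R$ be regular, which excludes only a discrete set. For every $\varphi\in H^{-1/2}(\Sigma^i)$, system \eqref{PbD} has exactly one solution in $X_1\times X_2\times X_3$, namely $g_j=D_j\varphi$. The functions $u_j(g_j)$ are the restrictions to $\Omega_j$ of the limiting absorption solution $U(\lambda)\varphi$.
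\end{theorem}

\begin{proof}
\underline{Existence.} By Theorem \ref{thFact}, $g_j=D_j\varphi$ lies in $X_j$ and $u_j(g_j)=U(\lambda)\varphi$ in $\Omega_j$. This function has Robin trace $\varphi$ on $\Sigma^i$ and is of class $H^2$ near each point of $\Omega^e$. So \eqref{PbD} holds.

\smallskip
\underline{Uniqueness.} Let $(g_j)$ solve \eqref{PbD} with $\varphi=0$. Put $v_j=u_j(g_j)$, and let $a_j$ be the amplitude in \eqref{Far}. It is supported where $p_j(\bc)>0$. In dimension two, the functions that vanish near the vertices of the tiling are dense in $H^1$. Boundary and transmission conditions therefore need only be checked on open edges.

\emph{Step 1: the solutions agree in the overlaps.} Let $v=v_j-v_{j+1}$ in $W_j$. When one leaves $W_j$ through an edge, only one of $p_j,p_{j+1}$ decreases. So this edge lies either in $\Sigma_{j,j+1}\cap\Omega_{j+1}$ or in $\Sigma_{j+1,j}\cap\Omega_j$. In both cases \eqref{PbD} gives $\partial_\nu v=iv$, where $\nu$ is the outward normal of $W_j$. By \eqref{Green},
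\[
\Phi_R^{W_j}(v)=-\int_{\partial W_j}\zeta_R|v|^2 .
\]
On the other hand, $a_j-a_{j+1}$ vanishes wherever $p_j(\bc)$ and $p_{j+1}(\bc)$ are both negative. By \eqref{Far}, Lemma \ref{lemFlux} applies to $v$. It follows that $v=0$ on $\partial W_j$, and then $\partial_\nu v=0$ there. Unique continuation gives $v=0$ in $W_j$.

\emph{Step 2: gluing.} Each cell other than $\Omega^i$ lies in some $\Omega_j$. By Step 1, we may define $u=v_j$ on it without ambiguity. Consider an edge between two such cells. If both cells lie in the same $\Omega_j$, the Cauchy data of $u$ match across the edge. Otherwise the edge belongs to $\Sigma_{jl}\cap\Sigma_{lj}$ for some $j\ne l$, and the normals of $\Omega_j$ and $\Omega_l$ are opposite on it. With $\nu$ the normal of $\Omega_j$, the two equations of \eqref{PbD} on this edge read
\[
(\partial_\nu-i)(v_j-v_l)=0,\qquad(\partial_\nu+i)(v_j-v_l)=0 .
\]
So the Cauchy data match again. Hence $u\in H^1_{\rm loc}(\Omega^e)$ solves $L_\lambda u=0$, with $\cB u=0$ on $\Sigma^i$.

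\emph{Step 3: conclusion.} For $m\ne0$, there is exactly one $j$ with $p_j(m)\ge1$ and $p_{j+1}(m)\le0$. Thus $S_1,S_2,S_3$ partition $\Omega^e$ up to a null set, and \eqref{Green} gives, for large $R$,
\[
-\int_{\Sigma^i}|u|^2=\Phi_R^{\Omega^e}(u)=\sum_{j=1}^3\Phi_R^{S_j}(v_j).
\]
Lemma \ref{lemFlux} applies to each term of the sum. So the Cauchy data of $u$ vanish on $\Sigma^i$. Therefore $u=0$, and $g_j=\cB_jv_j=0$ for each $j$.
\end{proof}

\begin{remark}
The same proof covers dissipative media without symmetry. For a periodic coefficient with $\im\rho\ge\rho_b>0$, take $X_j=H^{-1/2}(\Sigma_j)$ and let $u_j(g)$ be the $H^1$ solution. The energy identity then replaces Lemma \ref{lemFlux} in Steps 1 and 3.
\end{remark}

\begin{remark}\label{remDir}
Step 2 fails for Dirichlet traces. The lines $\Sigma_j$ and $\Sigma_{j+1}$ share an edge $\gamma_j$, which meets none of the open half-spaces. For instance, $\gamma_1$ separates $\cC_{\be_1}$ from $\cC_{\be_2}$. For $z\in\C_+$, let $u\in H^1_0(\Omega^e)$ solve $L_zu=\sum_j\delta_{\gamma_j}$, where $\delta_{\gamma_j}$ is arc length on $\gamma_j$. Then $u\ne0$, and $u$ solves the homogeneous equation in each $\Omega_j$. Its Dirichlet traces are a nonzero solution of the homogeneous matching equations, and $u$ is rotation invariant if the medium is. With these zigzag boundaries, the uniqueness statement of \cite[Theorem 6.1]{BCFLR} (arXiv version) thus requires in addition that the normal derivatives match on the $\gamma_j$.
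\end{remark}

\begin{remark}
Some exceptional frequencies are unavoidable in Theorem \ref{thMain} as long as the traces are required to have integrable transforms. Take $\sigma=1$, $b=0$ and $\lambda=0$. The functions $H_0^{(1)}(\sqrt z\,|x|)/H_0^{(1)}(\sqrt z)$ tend to $1$ in $H^1_{\rm loc}(\Omega^e)$ as $z\to0$. So $U(0)(-i)=1$, and the Floquet--Bloch transform of its trace is a Dirac mass. At any exceptional frequency, Theorem \ref{thLAP} shows that $\cN(\lambda)$ is still the norm limit of the operators obtained at nearby regular frequencies.
\end{remark}

\section{Summary and conclusion}

We have shown that a lossless periodic medium admits a transparent boundary condition at every real frequency. Outside a discrete set of frequencies, this condition is characterized by half-space problems and a uniquely solvable affine equation, with no symmetry assumption. For such a frequency, $\cN(\lambda)\varphi$ is obtained as follows.
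\begin{enumerate}
\item For $j=1,2,3$ and each $\xi$ that is not a cut-off:
\begin{enumerate}
\item solve the Robin problems on one cell;
\item select the outgoing solution of the Riccati system (Remark \ref{remRic}).
\end{enumerate}
\item Solve \eqref{PbD} under the radiation condition \eqref{Rad}.
\item Set $\cN(\lambda)\varphi=u_j(g_j)$ on $\Sigma_j\cap\Sigma^i$.
\end{enumerate}
Two questions are not treated here. We give no stability estimate for a discretization of \eqref{PbD}. We also do not cover a discontinuous coefficient in the principal part, to which the proof of Lemma \ref{lemFK} does not apply.

\end{document}
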